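\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand\labelenumi{(\roman{enumi})}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}

\title{A short proof of Birch's theorem over function fields\\ in quadratically many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hase-Liu proved Birch's asymptotic formula for smooth hypersurfaces of degree $d$ over $\F_q(t)$, with $q$ large, in a number of variables quadratic in $d$. We give a short proof with the same range and the same error term. It requires only that the characteristic not divide $d$.

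The main step is to bound the singular locus attached to a minor arc. We do this by exhibiting a large linear space that meets the locus only at the origin, namely the multiples of one well-chosen binary form. That form is built one linear factor at a time by taking greatest common divisors. The resulting minor arc estimate also controls the singular series.
\end{abstract}

\tableofcontents

\section{Introduction}

Birch's theorem \cite{Birch} counts the integral zeros of a non-singular form of degree $d$ in more than $(d-1)2^d$ variables, and Lee \cite{Lee} carried it over to $\F_q(t)$. Both proofs use Weyl differencing, which is the source of the factor $2^d$.

Over function fields one can instead follow Pugin \cite{Pugin} and Sawin \cite{Sawin}, and estimate each minor arc sum through the dimension of a singular locus. In this way Hase-Liu \cite{HL} showed that $n>2d(d-1)$ variables suffice when $q$ is large. His bound for the singular locus locates the pivots of a Hankel matrix and then degenerates the Jacobian ideal along a carefully chosen weight. We know of no other proof of his theorem. (Mishra \cite{Mishra} reports forthcoming work of Hase-Liu on more general morphism spaces, which we have not seen.) Here we replace that argument with a much shorter one, and we also shorten the treatment of the major arcs.

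We keep the notation of \cite{HL}. Let $p$ be the characteristic of $\F_q$, and let $F\in\F_q[t][x_1,\ldots,x_n]$ be a form of degree $d\ge2$ whose coefficients have maximal degree $c$ in $t$. With $P_i$ the space of polynomials in $\F_q[t]$ of degree at most $i$, put
\[
N_e(F)=\#\{\vec g\in P_e^n\colon F(\vec g)=0\}.
\]
Each closed point $v$ of $\P^1$ has a local ring $\O_v$, a uniformizer $\pi_v$, and a local equation $F_v$. For finite $v$ we take $F_v=F$, and at infinity we take $F_\infty(u,\vec x)=u^cF(u^{-1},\vec x)$ with $u=t^{-1}$. The local densities are $\ell_v(F)=\lim_{m\to\infty}\rho_v(m)$, where
\[
\rho_v(m)=q^{-m(n-1)\deg v}\,\#\{\vec x\bmod\pi_v^m\colon F_v(\vec x)\equiv0\bmod\pi_v^m\}.
\]

\begin{thm}\label{thm:main}
Suppose that $p\nmid d$, that $V(F)\subset\P^{n-1}_{\F_q(t)}$ is smooth, and that
\[
\eta=\frac{n}{d-1}\left(\frac12-\log_q(d-1)\right)-d>0.
\]
Then each limit $\ell_v(F)$ exists, their product converges absolutely, and
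\[
N_e(F)=q^{n(e+1)-(de+c+1)}\left(\prod_{v}\ell_v(F)+O_{c,q,d,n}(q^{-\eta e})\right).
\]
\end{thm}

This is \cite[Theorem 1]{HL}, with the hypothesis $p>d$ relaxed to $p\nmid d$. Throughout the paper we assume the hypotheses of the theorem and write
\[
\lambda=\frac{d-1}{\sqrt q},\qquad\text{so that}\qquad\lambda^{n/(d-1)}=q^{-(\eta+d)}\quad\text{and}\quad\lambda<1.
\]

Here is the idea of the proof. The frequencies of the circle method are linear functionals $\alpha$ on $P_{de+c}$, and $\alpha$ is a minor arc if it has no denominator of small degree. A point $\vec g$ is singular for the phase $\alpha(F(\vec g))$ exactly when every $\partial_iF(\vec g)$ is zero or a denominator of $\alpha$. These denominators have degree about $(d-1)e$, which is too large to give a contradiction. For $\vec g=E\vec y$, however, homogeneity gives
\[
\partial_iF(\vec g)=E^{d-1}\,\partial_iF(\vec y).
\]
We show that $E$ can be chosen so that $\vec y$ has degree about $e/(d-1)$ and $E^{d-1}\alpha$ still has no small denominator. Then $\nabla F(\vec y)=0$, and smoothness gives $\vec y=0$. Thus the singular locus misses a linear space of dimension about $ne/(d-1)$, apart from the origin.

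This argument, in Sections \ref{sec:prelim} and \ref{sec:slice}, is the new part of the paper. It needs no pivots, polarizations, initial ideals, or choice of a smooth fiber. In Section \ref{sec:series} we note that each term of the singular series is itself a sum over minor arcs for a suitable $e$, so that no separate local exponential sums are needed.

The overall strategy, the division into arcs, and the statement of Theorem \ref{thm:sums} are taken from \cite{HL}. That theorem is deduced there from results of Katz \cite{KatzSing} and of Wan and Zhang \cite{WZ}. We prove it directly from four standard facts of $\ell$-adic cohomology, but the ideas are theirs: hyperplane sections as in \cite{KatzSing,WZ}, and specialization as in \cite{WZ}. Lemma \ref{lem:gcd} is a classical fact about binary forms, and it underlies the uniqueness of minimal supporting subschemes in \cite{HL}. Passing to smaller vectors in order to force a small denominator is familiar from the shrinking lemma of Davenport, as used in \cite{Birch}.

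\section{Major/minor arcs and complete sums}

From now on we identify $P_i$ with the space of binary forms of degree $i$, and we set $P_i=0$ for $i<0$. Degrees and divisibility refer to binary forms. The coefficients of $F$ are regarded as elements of $P_c$, so $F$ maps $P_e^n$ to $P_D$, where $D=de+c$. Let $k=\overline{\F}_q$.

Choose a non-trivial additive character $\psi$ of $\F_q$. For $\alpha\in P_D^\vee$, consider the normalized sum
\[
S(\alpha)=q^{-n(e+1)}\sum_{\vec g\in P_e^n}\psi(\alpha(F(\vec g))).
\]
Orthogonality gives
\begin{equation}\label{eq:orth}
q^{D+1-n(e+1)}N_e(F)=\sum_{\alpha\in P_D^\vee}S(\alpha).
\end{equation}

The next definition and lemma apply over both $\F_q$ and $k$.

\begin{defn}
For $\alpha\in P_m^\vee$ and $Q\in P_a$, define $Q\alpha\in P_{m-a}^\vee$ by $(Q\alpha)(w)=\alpha(Qw)$. We say that $Q$ \emph{kills} $\alpha$ if $Q\alpha=0$. We call $\alpha$ \emph{$r$-minor} if no non-zero form of degree $r$ kills it.
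\end{defn}

If $Q$ kills $\alpha$, then so do its multiples. Hence an $r$-minor functional is killed by no non-zero form of degree at most $r$. Being $r$-minor means that a linear map $P_r\to P_{m-r}^\vee$ is injective, so the property survives extension of scalars.

The \emph{minor arcs} are the $e$-minor functionals in $P_D^\vee$, and the other functionals are the \emph{major arcs}.

\begin{lem}\label{lem:gcd}
Let $A$ and $B$ be non-zero forms that kill $\alpha\in P_m^\vee$. If $\deg A+\deg B\le m+1$, then $\gcd(A,B)$ kills $\alpha$.
\end{lem}

\begin{proof}
For a non-zero form $Q$ of degree at most $m+1$, the multiples of $Q$ in $P_m$ form a subspace $(Q)$ of codimension $\deg Q$. We have $(A)\cap(B)=(\operatorname{lcm}(A,B))$, so $(A)+(B)$ has codimension
\[
\deg A+\deg B-\deg\operatorname{lcm}(A,B)=\deg\gcd(A,B).
\]
It is contained in $(\gcd(A,B))$, so the two spaces are equal. Finally, $\alpha$ vanishes on $(A)+(B)$.
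\end{proof}

We close this section with the estimate for complete sums. For a form $f$ in $N$ variables, let $\Sing(f)\subset\A^N_k$ be the common zero locus of its partial derivatives.

\begin{thm}\label{thm:sums}
Let $f\in\F_q[x_1,\ldots,x_N]$ be a form of degree $d$ with $\codim\Sing(f)\ge h\ge1$. Then
\[
\left|q^{-N}\sum_{\vec x\in\F_q^N}\psi(f(\vec x))\right|\le\frac{\lambda^h}{1-\lambda}.
\]
\end{thm}

For any polynomial $f\in k[x_1,\ldots,x_N]$, let $\LL_f$ be the pullback under $f$ of the $\ell$-adic Artin--Schreier sheaf of $\psi$. Put
\[
b_i(f)=\dim H_c^{2N-i}(\A_k^N,\LL_f)=\dim H^i(\A_k^N,\LL_{-f}),
\]
where the second equality is Poincar\'e duality. We use the following facts.

\begin{enumerate}
\item \emph{Trace formula and weights} \cite[Th\'eor\`eme 3.3.1]{WeilII}. If $f$ is defined over $\F_q$, then $|\sum_{\vec x\in\F_q^N}\psi(f(\vec x))|\le\sum_ib_i(f)q^{N-i/2}$.
\item \emph{Artin vanishing} \cite[Expos\'e XIV, Corollaire 3.2]{SGA4}. We have $b_i(f)=0$ for $i>N$. Equivalently, $H_c^j(\A_k^N,\LL_f)=0$ for $j<N$.
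\item \emph{The non-singular case} \cite[Lemme 8.5]{WeilI}. If $f$ has degree $d$ prime to $p$ and its leading form $f_d$ has $\Sing(f_d)=\{0\}$, then $b_N(f)=(d-1)^N$, and $b_i(f)=0$ for $i\ne N$.
\item \emph{Weak Lefschetz} \cite[Corollary 3.4.1]{KatzACT}. For a general affine hyperplane $H\subset\A_k^N$, restriction to $H$ is injective on $H^i(\A_k^N,\LL_{-f})$ for $i<N$. In particular, $b_i(f)\le b_i(f|_H)$ for $i<N$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:sums}]
We show that every $f\in k[x_1,\ldots,x_N]$ of degree $d$, homogeneous or not, with $\codim\Sing(f_d)\ge h$ satisfies
\begin{equation}\label{eq:betti}
b_i(f)=0\ \text{ for }i<h,\qquad b_i(f)\le(d-1)^i\ \text{ for }i\ge h.
\end{equation}
By (i), the normalized sum is then at most $\sum_{i\ge h}\lambda^i$ in absolute value, as claimed. We fix $h$ and induct on $N\ge h$. The case $N=h$ is (iii), so let $N>h$. For $i>N$ we use (ii).

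\medskip\noindent\emph{1. The degrees $i<N$.}
Let $H$ be a general affine hyperplane and $H_0$ its translate through the origin. The tangent hyperplanes at smooth points of $V(f_d)\subset\P^{N-1}$ form a family of dimension at most $N-2$, so $H_0$ is not one of them. Since $p\nmid d$, Euler's identity shows that $f_d$ vanishes on $\Sing(f_d|_{H_0})$. Hence
\[
\Sing(f_d|_{H_0})=\Sing(f_d)\cap H_0,
\]
which has dimension at most $N-h-1$. The induction hypothesis therefore applies to $f|_H$, and (iv) gives \eqref{eq:betti} for $i<N$.

\medskip\noindent\emph{2. The degree $i=N$.}
Consider the polynomial $\Phi(\vec x,z)=(1-z)f(\vec x)+z\sum_jx_j^d$ and the projection $\pi\colon\A^{N+1}_k\to\A^1_k$ to the $z$-line. Let $\mathcal G=R^N\pi_!\LL_\Phi$. Its stalk at $z=0$ has dimension $b_N(f)$. The hypothesis of (iii) holds at $z=1$, hence for all but finitely many $z$, so $\mathcal G$ has generic rank $(d-1)^N$.

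By (ii) on the fibers, $R^j\pi_!\LL_\Phi=0$ for $j<N$. The Leray spectral sequence and (ii) on $\A^{N+1}_k$ then give
\[
H_c^0(\A_k^1,\mathcal G)=H_c^N(\A_k^{N+1},\LL_\Phi)=0.
\]
So $\mathcal G$ has no non-zero section with finite support, and each of its stalks injects into the generic stalk. Thus $b_N(f)\le(d-1)^N$.
\end{proof}

\section{A preliminary lemma}\label{sec:prelim}

The following observation lets us multiply a functional by a $(d-1)$st power without creating a small denominator.

\begin{lem}\label{lem:step}
Work over $k$. If $\beta\in P_m^\vee$ is $r$-minor and $2(r+d-1)\le m+1$, then $L^{d-1}\beta$ is $r$-minor for some non-zero linear form $L$.
\end{lem}

\begin{proof}
Suppose not. Then for every non-zero linear form $L$ there is a non-zero $Q_L\in P_r$ such that $L^{d-1}Q_L$ kills $\beta$. Fix one such $L$. As $k$ is infinite, there is a non-zero linear form $M$ that does not divide $LQ_L$. By Lemma \ref{lem:gcd}, the form
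\[
G=\gcd(L^{d-1}Q_L,\,M^{d-1}Q_M)
\]
kills $\beta$. But $G$ is coprime to $M$, so it divides $Q_M$. Then $Q_M$ kills $\beta$, although $\beta$ is $r$-minor.
\end{proof}

\section{Slicing the singular locus}\label{sec:slice}

We regard $\alpha\circ F$ as a form of degree $d$ in the $n(e+1)$ coefficients of $\vec g\in P_e^n$.

\begin{prop}\label{prop:codim}
If $\alpha\in P_D^\vee$ is a minor arc, then
\[
\codim\Sing(\alpha\circ F)\ge ns,\qquad\text{where }s=\left\lfloor\frac{e+1-c}{d-1}\right\rfloor.
\]
\end{prop}

\begin{proof}
We extend scalars to $k$, and we may assume that $s\ge1$. Put $r=(d-1)(s-1)+c$. The definition of $s$ gives
\[
r+d-1\le e+1.
\]
In particular $r\le e$, so $\alpha$ is $r$-minor.

\medskip\noindent\emph{1. Choosing the slice.}
Starting from $\alpha$, apply Lemma \ref{lem:step} a total of $e-s+1$ times. Each application lowers $m$ by $d-1$, so at each application
\[
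m+1\ge D-(d-1)(e-s)+1=(e+1)+(r+d-1)\ge2(r+d-1),
\]
as the lemma requires. Let $E\in P_{e-s+1}$ be the product of the linear forms obtained. Then $E^{d-1}\alpha$ is $r$-minor. Our slice is the subspace $W=(EP_{s-1})^n$ of $P_e^n$, which has dimension $ns$.

\medskip\noindent\emph{2. Intersecting with the singular locus.}
Suppose that $\vec g=E\vec y\in W$ lies in $\Sing(\alpha\circ F)$. Differentiating with respect to $g_i$ in the direction $w\in P_e$ gives
\[
0=\alpha(w\,\partial_iF(\vec g))=\alpha(w\,E^{d-1}\,\partial_iF(\vec y)).
\]
Thus $\partial_iF(\vec y)$ kills $E^{d-1}\alpha$. It lies in $P_r$, so it is zero. This holds for every $i$, and then $F(\vec y)=0$ by Euler's identity. Viewing $\vec y$ as a vector over $k(t)$, we conclude from the smoothness of $V(F)$ that $\vec y=0$.

The cone $\Sing(\alpha\circ F)$ therefore meets $W$ only at the origin, and so its codimension is at least $\dim W=ns$.
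\end{proof}

\begin{cor}\label{cor:minor}
There is a constant $C=C(c,q,d,n)$ such that $|S(\alpha)|\le Cq^{-(\eta+d)e}$ for every $e\ge0$ and every minor arc $\alpha\in P_{de+c}^\vee$.
\end{cor}

\begin{proof}
We have $|S(\alpha)|\le\lambda^{ns}/(1-\lambda)$. For $s\ge1$ this follows from Proposition \ref{prop:codim} and Theorem \ref{thm:sums}, and for $s\le0$ it is trivial. Now use $s\ge(e-c)/(d-1)-1$ and $\lambda^{n/(d-1)}=q^{-(\eta+d)}$.
\end{proof}

\section{Summing the singular series}\label{sec:series}

We identify an effective divisor $Z=\sum_vm_v[v]$ on $\P^1_{\F_q}$ with the non-zero binary form, unique up to scaling, that cuts it out. Define
\[
\rho(Z)=\prod_v\rho_v(m_v),\qquad a(Z)=\prod_{v\colon m_v\ge1}\bigl(\rho_v(m_v)-\rho_v(m_v-1)\bigr).
\]
Neither quantity involves $e$. Since $\rho_v(0)=1$, telescoping gives
\begin{equation}\label{eq:telescope}
\sum_{Y\le Z}a(Y)=\rho(Z).
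\end{equation}
For $\deg Z\le e+1$, let $\mathfrak A_e(Z)$ be the set of $\alpha\in P_D^\vee$ that are killed by $Z$ and by no divisor of smaller degree.

\begin{lem}\label{lem:major}
The major arcs are the disjoint union of the sets $\mathfrak A_e(Z)$ with $\deg Z\le e$. Moreover, whenever $\deg Z\le e+1$,
\[
\sum_{\alpha\in\mathfrak A_e(Z)}S(\alpha)=a(Z).
\]
\end{lem}

\begin{proof}
Let $\alpha$ be a major arc, and let $Y$ be a divisor of least degree that kills it, so that $\deg Y\le e$. Suppose that $Z$ kills $\alpha$ and $\deg Z\le e+1$. Since $2e+1\le D+1$, Lemma \ref{lem:gcd} shows that $\gcd(Y,Z)$ kills $\alpha$, and minimality forces $Y\le Z$. In particular $Y$ is unique, which proves the first claim.

If instead $\alpha$ is a minor arc killed by such a $Z$, then $\deg Z=e+1$, and $Y=Z$ is the only divisor $Y\le Z$ with $\alpha\in\mathfrak A_e(Y)$. Combining the two cases, the functionals killed by $Z$ are the disjoint union of the sets $\mathfrak A_e(Y)$ with $Y\le Z$.

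The functionals killed by $Z$ are those that vanish on the multiples of $Z$ in $P_D$, a subspace of codimension $\deg Z$. So orthogonality gives
\[
\sum_{Y\le Z}\ \sum_{\alpha\in\mathfrak A_e(Y)}S(\alpha)=q^{\deg Z}\cdot\frac{\#\{\vec g\in P_e^n\colon Z\text{ divides }F(\vec g)\}}{\#P_e^n}.
\]
Consider the map $P_e\to\prod_v\O_v/\pi_v^{m_v}$ given by $g(t)$ at the finite places and by $u^eg(u^{-1})$ at infinity. Its kernel consists of the multiples of $Z$ and has codimension $\deg Z$, so the map is surjective. It turns the condition that $Z$ divides $F(\vec g)$ into the congruences $F_v\equiv0\bmod\pi_v^{m_v}$. The right-hand side above is therefore $\rho(Z)$. The second claim now follows from \eqref{eq:telescope} by induction on $\deg Z$.
\end{proof}

Let $\deg Z=j\ge1$, and apply the lemma with $e=j-1$. The set $\mathfrak A_{j-1}(Z)$ has at most $q^j$ elements, and all of them are minor arcs for this value of $e$. Corollary \ref{cor:minor} gives $|a(Z)|\le Cq^{j}q^{-(\eta+d)(j-1)}$. There are at most $2q^j$ effective divisors of degree $j$, and $d\ge2$, so
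\begin{equation}\label{eq:tail}
\sum_{\deg Z=j}|a(Z)|\le2Cq^{\eta+d}q^{-\eta j}.
\end{equation}
Thus $\sum_Za(Z)$ converges absolutely. By \eqref{eq:telescope}, $\rho_v(m)=\sum_{i\le m}a(i[v])$. Hence each limit $\ell_v(F)$ exists, and $\sum_v|\ell_v(F)-1|\le\sum_Z|a(Z)|<\infty$. Since $a$ is multiplicative, we obtain the absolutely convergent Euler product
\begin{equation}\label{eq:euler}
\sum_Za(Z)=\prod_v\ell_v(F).
\end{equation}

\section{Finishing the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assertions about the local densities were proved in Section \ref{sec:series}. By \eqref{eq:orth} and Lemma \ref{lem:major},
\[
q^{de+c+1-n(e+1)}N_e(F)=\sum_{\deg Z\le e}a(Z)+\sum_{\alpha\text{ minor}}S(\alpha).
\]
By \eqref{eq:tail} and \eqref{eq:euler}, the first sum is $\prod_v\ell_v(F)+O_{c,q,d,n}(q^{-\eta e})$. The second sum has at most $q^{de+c+1}$ terms, so by Corollary \ref{cor:minor} its absolute value is at most $Cq^{c+1}q^{-\eta e}$.
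\end{proof}

\end{document}
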